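\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Fej}{\operatorname{Fej}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Large fluctuations of primitive lattice points in ovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count lattice points with coprime coordinates in the dilate by $R$ of a
smooth convex planar domain of positive curvature. For every such domain we
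prove that the remainder term is
$\Omega_-\big(R^{1/2}\exp(c\sqrt{\log R}/\log\log R)\big)$, with an absolute
constant $c>0$. For the disc we obtain both signs. In particular, Hardy's omega
theorem holds for primitive lattice points, and the remainder is never
$O(R^{1/2}(\log R)^C)$. The previous lower bound, for ellipses, was
$\Omega(R^{1/2})$. We assume nothing about the zeros of the zeta function, or
about linear relations among the frequencies of the domain.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns how far the number of primitive lattice points in a large
convex region can stray from its expected value. We begin with the corresponding
facts for the full lattice.

\subsection{All lattice points}
Let $\cD\subset\R^2$ be an \emph{oval}: a convex body with the origin in its
interior, bounded by a $C^\infty$ curve of everywhere positive curvature. Write
$A$ for its area and $N(R)$ for the number of nonzero points of $\Z^2$ in $R\cD$.
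Van der Corput \cite{vdC} proved that
\begin{equation}\label{eq:vdC}
N(R)=AR^2+O(R^{2/3}).
\end{equation}
The exponent has been lowered many times (see \cite{Huxley}), and
$1/2+\varepsilon$ is expected to be admissible. In the opposite direction,
\begin{equation}\label{eq:Hardy}
N(R)-AR^2=\Omega_-\big(R^{1/2}(\log R)^{1/4}\big).
\end{equation}
This is due to Hardy \cite{Hardy} for the disc and to Nowak \cite{Nowak85} for
all ovals. For the disc, later work of Hafner, Soundararajan \cite{Sound} and
Lamzouri \cite{Lamzouri} gains powers of $\log\log R$, and the resulting bound is
conjectured to be sharp.

\subsection{Primitive lattice points}
Let $V(R)$ be the number of points of $\Z^2\cap R\cD$ with coprime coordinates,
and put
\[
E(R):=V(R)-\frac{6}{\pi^2}AR^2 .
\]
Upper bounds for $E(R)$ depend on the zeros of $\zeta(s)$. The consequences of
the Riemann Hypothesis were studied by Moroz \cite{Moroz}, Huxley and Nowak
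\cite{HN}, Zhai \cite{Zhai} and others. For the disc, Wu \cite{Wu} deduced from it
that $E(R)\ll R^{221/304+\varepsilon}$.

Much less is known from below. Nowak \cite{Nowak05} showed that for every ellipse
centred at the origin, $|E(R)|\gg R^{1/2}$ in the mean. This appears to be the
best lower bound in the literature, even for the disc. The proof uses a single
zero of $\zeta(s)$, so it cannot show that $E(R)/R^{1/2}$ is unbounded. In the same
paper Nowak raised the question of an analogue of \eqref{eq:Hardy} for $E(R)$, and
saw ``little hope'' of proving one.

We prove this analogue for every oval, with a much larger factor than
$(\log R)^{1/4}$. Set
\[
\cL(R):=\frac{\sqrt{\log R}}{\log\log R}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every oval,
\[
E(R)=\Omega_-\big(R^{1/2}\exp(c\cL(R))\big).
\]
Moreover, for all sufficiently large $T$,
\[
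\sup_{1\le R\le T}\frac{|E(R)|}{R^{1/2}}\ \ge\ \exp(c\cL(T)).
\]
\end{theorem}

Thus there is no oval and no constant $C$ with $E(R)=O(R^{1/2}(\log R)^C)$. For
the disc, the fluctuations in Theorem~\ref{thm:main} exceed the conjectured
maximal order of the remainder in the ordinary circle problem. In that case we
also obtain the other sign.

\begin{theorem}\label{thm:disc}
For the unit disc, $E(R)=\Omega_\pm\big(R^{1/2}\exp(c\cL(R))\big)$ for some $c>0$.
\end{theorem}

\begin{corollary}\label{cor:pyth}
For some $c>0$, the number of primitive Pythagorean triangles with hypotenuse at
most $x$ is
\[
\frac{x}{2\pi}+\Omega_\pm\big(x^{1/4}\exp(c\cL(x))\big).
\]
\end{corollary}

We do not prove the $\Omega_+$ bound for a general oval, and we make no claim that
the order of $\cL$ is optimal.

\subsection{Comparison with polygons and parabolas}
For a certain right triangle, $E(R)$ is the remainder in the summatory function of
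Euler's totient. Montgomery \cite{Mont} proved that it is
$\Omega_\pm(R\sqrt{\log\log R})$ by averaging over $R\equiv\pm Q/4\pmod Q$, where
$Q$ is a product of primes congruent to $3$ modulo $4$. B\'ar\'any, Martin, Naslund
and Robins \cite{BMNR} extended this to star-shaped rational polygons, using other
quadratic characters. Our proof of Theorem~\ref{thm:disc} uses Montgomery's
progressions. The factor $\exp(c\cL(R))$ comes from a product
$\prod_{p\mid Q}(1+p^{-1/2})$, as it does in the omega theorem of Chamizo and Pastor
\cite{CP} for \emph{all} lattice points under a parabola.

A general oval needs more, and we outline why. Formally,
\[
\frac{E(R)}{R^{1/2}}\ \sim\ \sum_{n\in\Z^2\setminus\{0\}}a_n\sum_{d\ge1}
\frac{\mu(d)}{\sqrt d}\cos\Big(\frac{2\pi RY(n)}{d}-\frac{3\pi}4\Big),
\]
where $Y$ is the support function of $\cD$ and $a_n\asymp|n|^{-3/2}$. Averaging
over a progression modulo $Q$ selects the $n$ for which $QY(n)$ is almost an
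integer. For the disc these are few and explicit. For a general oval they are
unknown, and since $\sum a_n$ diverges they might cancel the gain.

We deal with them in three steps. First we reflect the Euler factors by a Blaschke
product, as in the classical inner--outer factorization, so that the three lines
theorem can be applied. Next, the positivity of the $a_n$ shows that if $E(R)$ has
no large negative values, then the unknown frequencies have small total weight.
Finally we twist by a random Dirichlet character and choose $Q$ at random in a way
that depends on the character. This produces a large Euler product which
frequencies of so small a weight cannot cancel.

\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\Z$,
$\omega(j)$ for the number of distinct prime factors of $j$, and $\tau(j)$ for the
number of its divisors. The Fej\'er kernel is
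$\Fej_k(x)=\sum_{|i|<k}(1-|i|/k)e(ix)\ge0$. Sums over $n$ run over
$\Z^2\setminus\{0\}$. Implied constants may depend on $\cD$.

\section{The frequencies of an oval}\label{sec:oval}

\subsection{Geometry}
Let
\[
\gamma(x)=\inf\{R>0:x\in R\cD\},\qquad Y(\xi)=\max_{x\in\cD}\xi\cdot x .
\]
For $\xi\ne0$, let $\kappa(\xi)$ be the curvature of $\partial\cD$ at the point
with outer normal $\xi$, and put $a_\xi=\pi^{-1}\kappa(\xi)^{-1/2}|\xi|^{-3/2}$.
Stationary phase \cite{Hlawka,Herz} gives, for $|\xi|\ge1$,
\begin{equation}\label{eq:FT}
\int_{\cD}e(\xi\cdot x)\dd x=\frac{a_\xi}2\,e\big(Y(\xi)-\tfrac38\big)
+\frac{a_{-\xi}}2\,e\big(\tfrac38-Y(-\xi)\big)+O(|\xi|^{-5/2}).
\end{equation}
Hence \eqref{eq:FT} holds for all $\xi\neq0$ with the error term $O(|\xi|^{-9/4})$.

The polar body $\{Y\le1\}$ is again an oval. Applying \eqref{eq:vdC} to it gives
\begin{equation}\label{eq:thin}
\#\{n:|Y(n)-\lambda|\le\lambda^{-1/3}\}\ll\lambda^{2/3},\qquad\lambda\ge1 .
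\end{equation}
We also need to count rational points very close to its boundary. This is done by
the triangle argument that goes back to Jarn\'ik \cite{Jarnik}.

\begin{lemma}\label{lem:rational}
For $J\ge2$, there are $O(J\log J)$ pairs $(n,j)\in\Z^2\times\N$ with $j\le J$ and
$|Y(n/j)-1|\le J^{-7}$.
\end{lemma}

\begin{proof}
We may assume that $J$ is large. Let $M\le J$, and consider those points $n/j$ as
above whose reduced denominator is at most $M$. They are at least $M^{-2}$ apart,
and each lies within $O(J^{-7})$ of its radial projection to the curve
$\Gamma=\{Y=1\}$.

The circumradius of a triangle inscribed in $\Gamma$ is bounded above and below.
So its area is comparable to the product of its sides. The projections of three of
our points therefore span an area $\gg M^{-6}$, and the points themselves are not
collinear. Being rational, they then span an area at least $\frac12M^{-3}$, so two
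of the projections are $\gg1/M$ apart. Thus an arc of $\Gamma$ whose length is a
small multiple of $1/M$ carries at most two projections, and there are $O(M)$
points in all.

A point with reduced denominator $q$ comes from at most $J/q$ pairs. Summing over
dyadic ranges of $q$ gives the claim.
\end{proof}

\subsection{Smoothed Fourier coefficients}
For $R>0$ put
\[
F(R)=\frac{N(R)-AR^2}{R^{1/2}},\qquad f(R)=\frac{E(R)}{R^{1/2}} .
\]
Both are $O(R^{3/2})$, and $f(R)=\sum_d\mu(d)d^{-1/2}F(R/d)$. For $X\ge2$ and
$\lambda>0$, let $\phi_X(t)=\frac4X\,e(\frac38-t)\,e^{-\pi t^2/X^2}$ and
\[
\cF_X(\lambda)=\int_0^\infty F(t/\lambda)\phi_X(t)\dd t,\qquad
\cE_X(\lambda)=\int_0^\infty f(t/\lambda)\phi_X(t)\dd t .
\]
Then
\begin{equation}\label{eq:mobius}
\cE_X(\lambda)=\sum_{d\ge1}\frac{\mu(d)}{\sqrt d}\,\cF_X(d\lambda),
\end{equation}
and a change of variable gives
\begin{equation}\label{eq:window}
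\frac2T\int_0^\infty f(R)e(-\lambda R)e^{-\pi R^2/T^2}\dd R
=\tfrac12\,e(-\tfrac38)\,\cE_{\lambda T}(\lambda).
\end{equation}
Set
\[
G(\xi)=2\int_0^\infty e(\xi t)e^{-\pi t^2}\dd t .
\]
We have $G(0)=1$, $\Re G(\xi)=e^{-\pi\xi^2}$ and $G(\xi)\ll(1+|\xi|)^{-1}$.

\begin{lemma}\label{lem:F}
Uniformly for $X\ge2$,
\begin{align}
\cF_X(\lambda)&=\sum_na_n\,G\Big(X\Big(\frac{Y(n)}\lambda-1\Big)\Big)
+O\big((\lambda/X)^{3/4}\big)&&(\lambda\ge1/X),\label{eq:Fa}\\
\cF_X(\lambda)&\ll\lambda^{-3/5}&&(\lambda\ge1).\label{eq:Fb}
\end{align}
\end{lemma}

\begin{proof}
The function
\[
g(x)=\int_{\lambda\gamma(x)}^\infty(t/\lambda)^{-1/2}\phi_X(t)\dd t
\]
is continuous on $\R^2$, and $\cF_X(\lambda)=\sum_{n\ne0}g(n)-\int_{\R^2}g$. The
second mean value theorem gives
\[
g(0)\ll\frac{\lambda^{1/2}}X,\qquad
g(x)\ll\frac{e^{-\pi\lambda^2\gamma(x)^2/X^2}}{X\gamma(x)^{1/2}} .
\]
Hence $\cF_X(\lambda)\ll X^{1/2}\lambda^{-3/2}$, which proves \eqref{eq:Fb} for
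$\lambda\ge X^{5/9}$.

For $n\ne0$, the weaker form of \eqref{eq:FT} gives
\begin{align*}
\int_{\R^2}g(x)e(n\cdot x)\dd x
&=\int_0^\infty(t/\lambda)^{3/2}\phi_X(t)\int_{\cD}e(tn\cdot x/\lambda)\dd x\dd t\\
&=a_nG\Big(X\Big(\frac{Y(n)}\lambda-1\Big)\Big)
+O\Big(\frac{\lambda|n|^{-3/2}}{X(|n|+\lambda)}
+\frac{(\lambda/X)^{3/4}}{|n|^{9/4}}\Big).
\end{align*}
This is absolutely summable over $n$, so Poisson summation applies. The first error
terms sum to $O(\lambda^{1/2}/X)$, and $\lambda^{1/2}/X\le(\lambda/X)^{3/4}$ when
$\lambda\ge1/X$. This proves \eqref{eq:Fa}.

Finally let $1\le\lambda\le X^{5/9}$. The error in \eqref{eq:Fa} is then
$O(\lambda^{-3/5})$, and the terms with $Y(n)\notin[\lambda/2,2\lambda]$ contribute
$O(\lambda^{1/2}/X)$. Cut $[\lambda/2,2\lambda]$ into intervals of length
$\lambda^{-1/3}$. By \eqref{eq:thin}, the remaining terms contribute
\[
\ll\lambda^{-5/6}\big(1+\lambda^{4/3}X^{-1}\log X\big)\ll\lambda^{-5/6}.\qedhere
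\]
\end{proof}

\subsection{Resonant frequencies}
From now on $y$ is a large parameter, and
\[
P=\prod_{y<p\le2y}p,\qquad \Lambda=\{\lambda\in P^{-1}\N:\lambda\le P^5\}.
\]
Thus $\log P\sim y$. For $\lambda>0$ put
\[
\cN(\lambda)=\Big\{n:\Big|\frac{Y(n)}\lambda-1\Big|\le P^{-600}\Big\},\qquad
m^*(\lambda)=\sum_{n\in\cN(\lambda)}a_n .
\]
Note that $m^*(\lambda)=0$ unless $\lambda\gg1$. The sets $\cN(\lambda)$ with
$\lambda\in\Lambda$ are disjoint. Therefore, for $M\geq 1$ and $Q\mid P$,
\begin{equation}\label{eq:mass1}
\sum_{\lambda\in\Lambda,\ \lambda\le M}m^*(\lambda)\ll M^{1/2},\qquad
\sum_{j\le QP^5}\tau(j)m^*(j/Q)\ll P^3 .
\end{equation}
Applying Lemma~\ref{lem:rational} to the pairs $(Qn,j)$, with $J=2QM$, we also get
\begin{equation}\label{eq:mass2}
\sum_{M<j/Q\le2M}m^*(j/Q)\ll QM^{-1/2}\log(2QM)
\qquad(Q\mid P,\ 1\le M\le P^{80}).
\end{equation}

\begin{lemma}\label{lem:trunc}
Let $Q\mid P$, and let $X_k\ge P^{1200}$ for each $k\le P^{14}$. Then
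\[
\sum_{k\le P^{14}}\bigg|\cE_{X_k}\Big(\frac kQ\Big)
-\sum_{d\le QP^5/k}\frac{\mu(d)}{\sqrt d}\sum_{n\in\cN(dk/Q)}
a_nG\Big(X_k\Big(\frac{QY(n)}{dk}-1\Big)\Big)\bigg|\ll1 .
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:mobius} and write $\lambda=dk/Q$. By \eqref{eq:Fb}, the terms with
$\lambda>P^{80}$ contribute
\[
\ll P^{-8}\sum_{k\le P^{14}}(k/Q)^{-1/2}\ll1 .
\]
There are at most $P^{162}$ other pairs $(d,k)$. For each of them, \eqref{eq:Fa}
holds with the sum restricted to $\cN(\lambda)$ and with error $O(P^{-500})$. It
remains to discard the range $P^5<\lambda\le P^{80}$. By \eqref{eq:mass2} and the
divisor bound, it contributes
\[
\ll\sum_{P^5<j/Q\le P^{80}}\tau(j)m^*(j/Q)
\ll\sum_{M=2^iP^5,\ i\geq0}(QM)^{1/10}QM^{-1/2}\ll1 .\qedhere
\]
\end{proof}

\section{Twisted sums}\label{sec:twisted}

Write $f_-=\max(-f,0)$, and define
\begin{equation}\label{eq:defB}
\cB(T)=1+\sup_{0<R\le T}f_-(R)+\int_1^T|f(R)|\frac{\dd R}R .
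\end{equation}
For the rest of the paper we fix
\[
X=P^{50000},\qquad B=\cB(X^4),\qquad K=P^{13}.
\]
In this section we bound certain twisted sums of Fourier coefficients in terms of
$B$.

\subsection{Using a one-sided bound}
Near the multiples of $Q/b$, the resonant terms of $f$ have phase $-3\pi/4$ and
are negative on average. A lower bound for $f$ will therefore control $|f|$ there.
The next lemma makes this work for approximate resonances too. Put
\[
\eta=\frac1y,\qquad h=10^6\log P,\qquad
\psi(t)=\exp\Big(-\frac{\log^2t}{4h}\Big).
\]

\begin{lemma}\label{lem:positive}
For all integers $1\le j\le P^6$ and all real $\xi$,
\[
\sum_{d\mid j}\mu(d)d^{\eta-1/2}\int_0^\infty\psi(t)
\cos\Big(\frac{\xi t}d+\frac\pi4\Big)\frac{\dd t}t\ \ge\ -O(P^{-100}).
\]
\end{lemma}

\begin{proof}
The left side equals $\int_0^\infty\Psi(t)\cos(\xi t+\pi/4)\dd t/t$, where
\[
\Psi(t)=\sum_{d\mid j}\mu(d)d^{\eta-1/2}\psi(dt).
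\]
We claim that $t^{-1/20}\Psi(t)$ decreases for $t\ge t_0:=e^{-h/40}=P^{-25000}$.

For any real $\delta$ we have $\psi(t)=\sqrt{h/\pi}\int_\R e^{hz^2}t^z\dd\theta$,
where $z=\delta+i\theta$. For $\delta\le1/40$ this gives
\begin{equation}\label{eq:saddle}
-t^{21/20}\frac{\mathrm d}{\mathrm dt}\big(t^{-1/20}\Psi(t)\big)
=\sqrt{\frac h\pi}\int_\R\exp\big(hz^2+z\log t+g(z)\big)\dd\theta,
\end{equation}
with
\[
g(z)=\log\big(\tfrac1{20}-z\big)+\sum_{p\mid j}\log\big(1-p^{z+\eta-1/2}\big).
\]
Since $\omega(j)\ll y$, on the half-plane $\Re z\le1/40$ we have
\[
|g'(z)|+|g''(z)|\ll1+\sum_{p\mid j}p^{-1/3}\ll y^{2/3}.
\]
For $t\ge t_0$, the real function $2h\delta+\log t+g'(\delta)$ is positive at
$\delta=1/40$ and tends to $-\infty$ as $\delta\to-\infty$. Choose $\delta$ to be a
zero of it. The exponent in \eqref{eq:saddle} is then a real constant plus
$-h\theta^2+O(y^{2/3}\theta^2)$. Since $h\asymp y$, the right side of
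\eqref{eq:saddle} is a positive number times $1+O(y^{-1/3})$. This proves the claim.

On $(0,t_0)$ replace $\Psi(t)$ by $\Psi(t_0)(t/t_0)^{1/20}$. As
$\psi(P^6t_0)\le P^{-150}$, this changes our integral by $O(P^{-100})$. Now
$t^{-1/20}\Psi(t)$ is bounded, nonincreasing on $(0,\infty)$ and tends to $0$. So it
suffices to show that
\[
\int_0^xt^{-19/20}\cos(\xi t+\pi/4)\dd t\ge0\qquad(x>0).
\]
This is clear for $\xi=0$, and otherwise we may rescale to $\xi=\pm1$. On $[0,1/2]$
the cosine exceeds $1/4$, so the integrand is positive there, with integral greater
than $4$. For $x>1/2$, the integral over $[1/2,x]$ is less than $4$ in absolute
value, by the second mean value theorem.
\end{proof}

\begin{proposition}\label{prop:L1}
For $Q\mid P$ and integers $1\le b\le P$,
\[
\int_{X^{1/3}}^{X^2}|f(R)|\min\Big(K,\frac1{\|bR/Q\|}\Big)\frac{\dd R}R\ll y^3B .
\]
\end{proposition}

\begin{proof}
Let $c_0=2$ and $c_k=k^{-\eta}\max(1-k/K,0)$ for $k\ge1$. The second differences
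$\Delta_k=c_{k-1}-2c_k+c_{k+1}$ are nonnegative, and $\Delta_k\gg y^{-1}k^{-2}$ for
$1\le k<K$. Since $\Fej_k(x)\gg k$ when $k\|x\|\le1/2$, we get
\begin{equation}\label{eq:Phi}
\Phi(x):=1+\sum_{k\ge1}c_k\cos2\pi kx=\frac12\sum_{k\ge1}k\Delta_k\Fej_k(x)
\gg\frac1y\min\Big(K,\frac1{\|x\|}\Big).
\end{equation}
For $P^{1201}\le T\le X^3$ and a function $\varphi$ on $(0,\infty)$, put
\[
I(\varphi;T)=\frac2T\int_0^\infty\varphi(R)\Phi(bR/Q)e^{-\pi R^2/T^2}\dd R .
\]
We have $I(1;T)\ll1$, and the range $R>X^4$ is negligible for $\varphi=f$ or $f_-$.
Hence $I(f_-;T)\ll B$, and the constant term of $\Phi$ contributes $O(B)$ to
$I(f;T)$.

To the other terms we apply \eqref{eq:window} and Lemma~\ref{lem:trunc}, noting that
$e(-3/8)=-e(1/8)$. By \eqref{eq:mass1}, we may then replace $c_k$ by $k^{-\eta}$ at
a cost of $O(1)$. Writing $j=dk$, we obtain $I(f;T)=-\frac12S(T)+O(B)$, where
\[
S(T)=\sum_{j\le QP^5/b}j^{-\eta}\sum_{n\in\cN(bj/Q)}a_n
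\sum_{d\mid j}\mu(d)d^{\eta-1/2}\,
\Re\Big[e(\tfrac18)\,G\Big(\Big(Y(n)-\frac{bj}Q\Big)\frac Td\Big)\Big].
\]
This formula defines $S(T)$ for all $T>0$, and $S(T)\ll P^3$ by \eqref{eq:mass1}.
Moreover
\[
\Re\big[e(\tfrac18)G(\xi)\big]
=2\int_0^\infty\cos(2\pi\xi u+\pi/4)e^{-\pi u^2}\dd u .
\]
So Lemma~\ref{lem:positive} gives $\int_0^\infty S(tT_1)\psi(t)\dd t/t\ge-O(1)$ for
every $T_1>0$. The same holds for the integral over
$P^{-12000}\le t\le P^{12000}$, because $\psi=P^{-36}$ at these endpoints.

Now let $X^{1/3}\le T_1\le X^2$. Using $|f|=f+2f_-$, we find that
\[
\int_{P^{-12000}}^{P^{12000}}I(|f|;tT_1)\psi(t)\frac{\dd t}t
\ll B\int_0^\infty\psi(t)\frac{\dd t}t\ll yB .
\]
The integrand on the left is nonnegative. Keeping only $1\le t\le2$ gives
\[
\int_{T_1}^{2T_1}|f(R)|\Phi(bR/Q)\frac{\dd R}R\ll yB .
\]
Insert \eqref{eq:Phi} and sum over $O(y)$ dyadic values of $T_1$.
\end{proof}

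\subsection{A Dirichlet polynomial}
Define
\[
m(\lambda)=\sum_{n\in\cN(\lambda)}a_n
\exp\Big(-\pi X^2\Big(\frac{Y(n)}\lambda-1\Big)^2\Big),
\]
so that $0\le m(\lambda)\le m^*(\lambda)$. Given a Dirichlet character $\chi$ and a
complex number $s$, write
\[
x_p=\chi(p)p^{-s},\qquad r_p=p^{-1/2}.
\]
For $Q\mid P$, put
\begin{equation}\label{eq:defD}
\begin{split}
D_Q(s,\chi)&=\sum_{j\le QP^5}m(j/Q)\sum_{dk=j}\frac{\mu(d)}{\sqrt d}\,
\frac{\chi(k)}{k^s}\\
&=\sum_{j\le QP^5}m(j/Q)\prod_{p^\nu\|j}x_p^{\nu-1}(x_p-r_p).
\end{split}
\end{equation}

\begin{proposition}\label{prop:D}
Let $\chi$ be a primitive character of conductor $b$, with $1\le b\le P$. For
$Q\mid P$ and $\Re s=0$,
\[
D_Q(s,\chi)\ll(1+|s|)\,b^2y^3B .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trunc}, $D_Q(s,\chi)$ differs by $O(1)$ from
\[
\sum_{k\le P^6}\frac{\chi(k)}{k^s}\Re\cE_X(k/Q)
=\int_0^\infty f(R)\mathcal K(R/Q)\frac{\dd R}R,
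\]
where
\[
\mathcal K(x)=4\sum_{k\le P^6}\frac{\chi(k)}{k^s}\cdot\frac{kx}X\,
e^{-\pi(kx/X)^2}\cos\Big(2\pi kx-\frac{3\pi}4\Big).
\]
For $R\le X^{1/3}$ we have $\mathcal K(R/Q)\ll P^{12}R/X$, and for $R\ge X^2$ we have
$\mathcal K(R/Q)\ll e^{-\sqrt R}$. Since $f(R)\ll R^{3/2}$, these two ranges
contribute $O(1)$.

In the remaining range, expand $\chi$ in additive characters modulo $b$ and sum by
parts. As a function of $k>0$, the weight $k^{-s}(kx/X)e^{-\pi(kx/X)^2}$ is bounded
and has total variation $O(1+|s|)$. Also $\|bx\|\le b\|x+a/b\|$ for every integer
$a$. Therefore
\[
\frac{|\mathcal K(x)|}{1+|s|}\ll\sum_{a\bmod b}\min\Big(P^6,\frac1{\|x+a/b\|}\Big)
\le b^2\min\Big(K,\frac1{\|bx\|}\Big).
\]
The result follows from Proposition~\ref{prop:L1}.
\end{proof}

\section{Large values of the remainder}\label{sec:large}

We will deduce Theorem~\ref{thm:main} from the following bound for the quantity
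\eqref{eq:defB}.

\begin{proposition}\label{prop:B}
There is an absolute constant $c_0>0$ such that, for every oval,
$\cB(T)\ge\exp(c_0\cL(T))$ for all sufficiently large $T$.
\end{proposition}

We first normalize the oval. Let $a(\lambda)=\sum_{Y(n)=\lambda}a_n$, so that
$a(\lambda)\ll\lambda^{-5/6}$ by \eqref{eq:thin}. Put
$a^\flat(\lambda)=\sum_d\mu(d)d^{-1/2}a(d\lambda)$. Then
$a(\lambda)=\sum_kk^{-1/2}a^\flat(k\lambda)$, the double series being absolutely
convergent. Hence $a^\flat(\lambda_0)\ne0$ for some $\lambda_0>0$.

Replacing $\cD$ by $\lambda_0^{-1}\cD$ replaces $f(R)$ by
$\lambda_0^{-1/2}f(R/\lambda_0)$. This does not affect Proposition~\ref{prop:B}, if
we allow $c_0$ to be halved. We may thus assume that $a^\flat(1)\ne0$.

For integers $u\le P^5$ we have $m(u)\ll u^{-5/6}$ by \eqref{eq:thin}. For each fixed
$u$ we have $m(u)=a(u)$ once $y$ is large. So for large $y$,
\begin{equation}\label{eq:nonzero}
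\Big|\sum_{u\le P^5}\frac{\mu(u)}{\sqrt u}\,m(u)\Big|\gg1 .
\end{equation}

\subsection{Reflecting the Euler factors}
Put
\[
\ell=\log y,\qquad W(\sigma)=\sum_{p\mid P}p^{-1/2-\sigma}.
\]
We write $U_1\lesssim U_2$ to mean $U_1\le\exp(O(y^{1/4}))\,U_2$. Elements of $\Lambda$
are always written $\lambda=u/v$ in lowest terms, so that $v\mid P$ and $u\le P^6$.
We will use the inequalities
\begin{equation}\label{eq:elem}
e\le p^{1/\ell}\le3\quad(p\mid P),\qquad
e^{2\omega(u)}\lesssim u^{8/\ell}=\lambda^{8/\ell}v^{8/\ell}.
\end{equation}
The second holds because $p^{8/\ell}\ge e^2$ for $p>y^{1/4}$.

Let $\chi$ be a primitive character whose conductor $b\le P$ is coprime to $P$. For
$p\mid P$, let $w_p\in[0,1]$ be weights independent of $s$, and let
\[
\beta_p=\frac{1-r_px_p}{x_p-r_p}.
\]
Define
\[
H(s,\chi)=\sum_{Q\mid P}D_Q(s,\chi)\prod_{p\mid Q}w_p\beta_p\prod_{p\mid P/Q}(1-w_p).
\]
This is holomorphic and bounded in every strip $0\le\Re s\le\sigma_1$ with
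$\sigma_1<1/2$. On the line $\Re s=0$ we have $|\beta_p|=1$, so
Proposition~\ref{prop:D} gives
\begin{equation}\label{eq:left}
|H(s,\chi)|\lesssim(1+|s|)\,b^2B\qquad(\Re s=0).
\end{equation}

Inserting \eqref{eq:defD} and summing over $Q$ with $\lambda=j/Q$ fixed, we get
\begin{equation}\label{eq:H}
H(s,\chi)=\sum_{\lambda\in\Lambda}m(\lambda)\prod_pL_p(\nu_p(\lambda)),
\end{equation}
where $\nu_p$ is the $p$-adic valuation. For $p\nmid P$ the local factors are
\[
L_p(0)=1,\qquad L_p(\nu)=x_p^{\nu-1}(x_p-r_p)\quad(\nu\ge1).
\]
For $p\mid P$ they are
\[
L_p(-1)=w_p\beta_p,\qquad L_p(0)=1-w_pr_px_p,
\]
and, for $\nu\ge1$,
\begin{align*}
L_p(\nu)&=(1-w_p)x_p^{\nu-1}(x_p-r_p)+w_px_p^\nu(1-r_px_p)\\
&=x_p^{\nu-1}\big(x_p-r_p+w_pr_p(1-x_p^2)\big).
\end{align*}

\subsection{The weight of the resonant frequencies}
Define
\[
\cM(\sigma)=\sum_{\lambda=u/v\in\Lambda}m(\lambda)\lambda^{-\sigma}v^{-120/\ell}.
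\]

\begin{lemma}\label{lem:M}
For $8/\ell\le\sigma\le1/4$ we have $\cM(\sigma)\lesssim B\exp(3^8W(\sigma))$. In
particular, $\cM(1/4)\lesssim B$.
\end{lemma}

\begin{proof}
Take $\chi=1$ and $w_p=3^{-100}$ for all $p\mid P$, and write $H(s)=H(s,1)$.

We first bound $H$ on the line $\Re s=\sigma_*:=1/2-1/\ell$. There
$|L_p(\nu)|\le2p^{-\nu\sigma_*}$ for all $p$ and all $\nu\ge1$. For $p\mid P$ we have
$r_p\le|x_p|/e$, so
\[
|L_p(-1)|\le3^{-99}p^{\sigma_*},\qquad|L_p(0)|\le1+3/p .
\]
By \eqref{eq:H} and \eqref{eq:elem},
\[
|H(s)|\lesssim\sum_{\lambda\in\Lambda}m(\lambda)\lambda^{-1/2+9/\ell}v^{-90/\ell}.
\]
The terms with $\lambda\le1$ contribute $O(1)$. Consider a dyadic range
$M<\lambda\le2M$ with $M\ge1$. If $v\ge M^{1/10}$, then
$v^{-90/\ell}\le M^{-9/\ell}$, and such terms contribute $O(1)$ by \eqref{eq:mass1}.
By \eqref{eq:mass2} with $Q=v$, the terms with $v<M^{1/10}$ contribute
$O(M^{1/5-1/2}\log2M)=O(1)$. There are $O(y)$ dyadic ranges, so $|H(s)|\lesssim1$ on
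this line.

Combining this with \eqref{eq:left}, and applying the three lines theorem to
$H(s)/(1+s)$, we find that
\begin{equation}\label{eq:Hupper}
|H(\sigma)|\lesssim B\qquad(0\le\sigma\le1/4).
\end{equation}

For real $s=\sigma\in[0,1/4]$, every local factor is positive. Indeed, since
$1-2^{-1/4}>e^{-2}$, we have $L_p(\nu)\ge e^{-2}p^{-\nu\sigma}$ for all $p$ and all
$\nu\ge1$. For $p\mid P$ we have $\beta_p\ge p^\sigma$, and hence
\[
L_p(-1)\ge e^{-110}p^\sigma,\qquad L_p(0)\ge\exp(-p^{-1/2-\sigma}).
\]
As $m\ge0$, it follows from \eqref{eq:H} and \eqref{eq:elem} that
\[
H(\sigma)\ge e^{-W(\sigma)}\sum_{\lambda\in\Lambda}m(\lambda)\lambda^{-\sigma}
e^{-2\omega(u)}v^{-110/\ell}\gtrsim e^{-W(\sigma)}\cM(\sigma+8/\ell).
\]
Compare this with \eqref{eq:Hupper}, and use $W(\sigma)\le3^8W(\sigma+8/\ell)$. The
last assertion follows because $W(1/4)\ll y^{1/4}$.
\end{proof}

\subsection{Random characters}
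We now let the weights depend on the character, favouring the primes at which
$\chi(p)$ is close to $-1$. Put $\rho_0=3^{-130}$, and for $0<\rho\le\rho_0$ take
\begin{equation}\label{eq:weights}
w_p=\rho\big(2-\chi(p)-\overline{\chi(p)}\big).
\end{equation}
Given $U$ with $2y\le U\le P/2$, choose a prime $b\in(U,2U]$ uniformly at random, and
then a nonprincipal character $\chi$ modulo $b$ uniformly at random. We denote the
expectation by $\mathbb E$.

\begin{lemma}\label{lem:random}
There are absolute constants $C_1,C_2>0$ with the following properties. Let
$16/\ell\le\sigma\le1/8$.
\begin{enumerate}
\item[(i)] For all $\rho$ and $\chi$ as above and $\Re s=\sigma$,
\[
|H(s,\chi)|\lesssim Be^{C_1W(\sigma)} .
\]
\item[(ii)] There are $\rho\in[\rho_0/2,\rho_0]$ and a number $H_0$ such that
\[
|H_0|\gtrsim B^{-C_2}e^{\rho_0W(\sigma)/4},\qquad
|\mathbb E\,H(\sigma,\chi)-H_0|\lesssim U^{-1}Be^{C_1W(\sigma)} .
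\]
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $L_p(\nu)$ as a Laurent series in $z=\chi(p)$. For $p\nmid P$ it is a
polynomial. For $p\mid P$ we use $w_p=\rho(2-z-z^{-1})$ and
\begin{equation}\label{eq:beta}
\beta_p=-r_p+(1-r_p^2)\sum_{i\ge1}r_p^{i-1}x_p^{-i}.
\end{equation}
Give these series the submultiplicative norm
$\|\sum_i t_iz^i\|_p=\sum_i|t_i|p^{|i|/y}$. Let $\Re s=\sigma$. For large $y$ we have
$\|L_p(\nu)\|_p\le2p^{-\nu\sigma+\nu/y}$ for all $p$ and all $\nu\ge1$. For $p\mid P$ we
have $\|w_p\|_p\le5\rho$ and $\|\beta_p\|_p\le\frac65p^\sigma$, so
\[
\|L_p(-1)\|_p\le3^{-128}p^\sigma,\qquad\|L_p(0)\|_p\le1+p^{-1/2-\sigma}.
\]

Multiplying out \eqref{eq:H} gives an expansion
\[
H(s,\chi)=\sum_{(k,k')=1}h_s(k,k')\,\chi(k)\overline{\chi(k')},
\]
in which $k'$ is composed of primes dividing $P$ and the coefficients do not depend on
$\chi$. Since $u^{1/y}\ll1$, the local bounds, \eqref{eq:elem} and Lemma~\ref{lem:M}
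yield
\begin{equation}\label{eq:norm}
\sum_{k,k'}|h_s(k,k')|(kk')^{1/y}\lesssim e^{W(\sigma)}\cM(\sigma-8/\ell)
\lesssim Be^{C_1W(\sigma)},
\end{equation}
with $C_1=3^{17}$. This proves (i).

If $k\ne k'$, then at most $\log(kk')/\log U$ primes $b>U$ divide $k-k'$. By
orthogonality and Chebyshev's bound,
\[
\mathbb E\,\chi(k)\overline{\chi(k')}\ll\frac{\log(2kk')}U\ll\frac{y\,(kk')^{1/y}}U .
\]
With \eqref{eq:norm}, this proves the second estimate in (ii) for every $\rho$, with
$H_0=h_\sigma(1,1)$.

It remains to choose $\rho$ so that $H_0$ is large. Let $K_p(\nu)$ be the constant term
of $L_p(\nu)$ at $s=\sigma$. For $p\nmid P$ we have $K_p(0)=1$, $K_p(1)=-r_p$, and
$K_p(\nu)=0$ for $\nu\ge2$. For $p\mid P$ we find, using \eqref{eq:beta},
\begin{align*}
K_p(-1)&=-\rho\big(2r_p+(1-r_p^2)p^\sigma\big),&K_p(0)&=1+\rho p^{-1/2-\sigma},\\
K_p(1)&=-(1-2\rho)r_p,&K_p(2)&=-\rho p^{-1/2-\sigma},
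\end{align*}
and $K_p(\nu)=0$ for $\nu\ge3$. Thus
\begin{equation}\label{eq:H0}
H_0=Z(\rho)\prod_{p\mid P}\big(1+\rho p^{-1/2-\sigma}\big),\qquad
Z(\rho)=\sum_{\lambda\in\Lambda}m(\lambda)\prod_{p\mid uv}
\frac{K_p(\nu_p(\lambda))}{K_p(0)} .
\end{equation}

The function $Z$ is holomorphic on the complex disc $|\rho|\le2\rho_0$. On this disc,
for large $y$,
\[
\Big|\frac{K_p(\nu)}{K_p(0)}\Big|\le p^{-\nu/4}\quad(\nu\ge1),\qquad
\Big|\frac{K_p(-1)}{K_p(0)}\Big|\le p^{1/8}\le p^{1/4-120/\ell}\quad(p\mid P).
\]
Hence $|Z(\rho)|\le\cM(1/4)\lesssim B$ there. Also $Z(0)$ is the sum in
\eqref{eq:nonzero}, so $|Z(0)|\gg1$.

Let $\vartheta\in(0,1)$ be the harmonic measure at $0$ of the slit
$[\rho_0/2,\rho_0]$ in the slit disc. This is an absolute constant. The two-constants
theorem \cite[\S4.3]{Ransford} states that
\[
|Z(0)|\le\Big(\max_{\rho_0/2\le\rho\le\rho_0}|Z(\rho)|\Big)^{\vartheta}
\Big(\max_{|\rho|\le2\rho_0}|Z(\rho)|\Big)^{1-\vartheta}.
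\]
So some $\rho\in[\rho_0/2,\rho_0]$ has $|Z(\rho)|\gtrsim B^{-C_2}$, where
$C_2=(1-\vartheta)/\vartheta$. For this $\rho$, the product over $p\mid P$ in
\eqref{eq:H0} is at least $\exp(\rho_0W(\sigma)/4)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Fix absolute constants $\varepsilon>0$ and $C\ge4$ with
\begin{equation}\label{eq:constants}
(C_2+1)\varepsilon\le\frac{\rho_0}{16},\qquad
\frac{2(C_1+2)}C+C_1e^{-C}\le\frac{\rho_0}{16}.
\end{equation}
Put
\[
\sigma=\frac{C^2}\ell,\qquad\sigma'=\frac{C^2+C}\ell,\qquad
W=W(\sigma),\qquad U=e^{(C_1+2)W}.
\]
Then $W\asymp\sqrt y/\log y$ with absolute constants. So $2y\le U\le P/2$ for large
$y$, and the factors hidden in $\lesssim$ are $e^{o(W)}$. By \eqref{eq:elem},
$W(\sigma')\le e^{-C}W$.

Suppose that $B\le e^{\varepsilon W}$, and take $\rho$ from
Lemma~\ref{lem:random}(ii). Then $|\mathbb E\,H(\sigma,\chi)-H_0|\le1$, so some $\chi$
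in our family satisfies
\[
|H(\sigma,\chi)|\ge\exp\Big(\Big(\frac{\rho_0}4-C_2\varepsilon-o(1)\Big)W\Big).
\]

On the other hand, apply the three lines theorem to $H(s,\chi)/(1+s)$ in the strip
$0\le\Re s\le\sigma'$. We use \eqref{eq:left} on the left edge and
Lemma~\ref{lem:random}(i) on the right edge. At $s=\sigma$ the left edge has weight
$1-\sigma/\sigma'\le1/C$. Therefore
\[
|H(\sigma,\chi)|\lesssim B\,U^{2/C}e^{C_1W(\sigma')}
\le\exp\Big(\Big(\varepsilon+\frac{2(C_1+2)}C+C_1e^{-C}\Big)W\Big).
\]
By \eqref{eq:constants}, these two bounds are incompatible for large $y$.

Hence $\cB(X^4)>e^{\varepsilon W}$ for all large $y$. Given a large $T$, take
$y=(\log T)/300000$. Then $X^4\le T$, and $W\gg\cL(T)$ with an absolute constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We need one more fact: a one-sided bound for $f$ controls the integral in
\eqref{eq:defB}.

\begin{lemma}\label{lem:Landau}
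Let $c>0$, and let $\varphi$ be either $f$ or $-f$. Suppose that
$\varphi(R)\le\exp(c\cL(R))$ for all large $R$. Then, for large $T$,
\[
\int_1^T|f(R)|\frac{\dd R}R\ll\exp(3c\cL(T))\log T .
\]
\end{lemma}

\begin{proof}
Let $\mathcal Z(s)=\sum_n\gamma(n)^{-s}$ be the Hlawka zeta function of $\cD$. For a
nonzero $w\in C_c^\infty(0,\infty)$ with $w\ge0$, and $\Re s>2$,
\[
\mathcal Z(s)\int_0^\infty w(t)t^{s-1}\dd t
=\int_0^\infty\sum_nw(\gamma(n)/R)\,R^{-s-1}\dd R .
\]
The sum on the right vanishes for small $R$. By Poisson summation it equals
$R^2\int w(\gamma(x))\dd x$ up to a rapidly decreasing error. So $\mathcal Z$ continues
analytically along the real axis, apart from a simple pole at $s=2$ with residue $2A$.

With $s=\frac12+\delta$, the integral $\int_1^\infty f(R)R^{-1-\delta}\dd R$ equals
\[
\frac{\mathcal Z(s)}{s\zeta(s)}-\frac{A}{\zeta(2)(s-2)}
\]
plus an entire function. It therefore continues analytically to every real
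$\delta\ge0$.

Write $\varphi=\varphi_+-\varphi_-$ with $\varphi_\pm=\max(\pm\varphi,0)$. By hypothesis
$\int_1^\infty\varphi_+(R)R^{-1-\delta}\dd R$ converges for $\Re\delta>0$. Landau's
theorem \cite[Lemma 15.1]{MV} says that such an integral of a nonnegative function is
singular at its abscissa of convergence. Hence the integral of $\varphi_-$ also
converges for $\delta>0$, and for $0<\delta\le1$ we get
\[
\int_1^\infty|f(R)|R^{-1-\delta}\dd R
=2\int_1^\infty\varphi_+(R)R^{-1-\delta}\dd R+O(1).
\]
Take $\delta=2c\cL(T)/\log T$. Then $c\cL(R)\le c\cL(T)+\frac\delta2\log R$ for all large
$R$, so the right side is $O(e^{c\cL(T)}/\delta)$. Multiplying by
$T^\delta=e^{2c\cL(T)}$ gives the claim.
\end{proof}

Now take $c=c_0/4$. If $f(R)\ge-\exp(c\cL(R))$ for all large $R$, then
Lemma~\ref{lem:Landau} gives $\cB(T)\ll\exp(3c\cL(T))\log T$, contrary to
Proposition~\ref{prop:B}. This proves the first assertion of Theorem~\ref{thm:main}. The
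second follows from Proposition~\ref{prop:B} and the trivial bound
\[
\cB(T)\ll1+\log T\sup_{1\le R\le T}|f(R)| .
\]
This completes the proof. \qed

\section{Primitive points in a disc}\label{sec:disc}

Let $\cD$ be the unit disc, so that $Y(n)=|n|$. Here the resonant frequencies can be
listed. If $\lambda\in\Lambda$ and $n\in\cN(\lambda)$, then $||n|^2-\lambda^2|<P^{-2}$.
This forces $|n|=\lambda$, and so $\lambda$ is an integer.

For an integer $u\ge1$ we have $m^*(u)=\frac4\pi g(u)$ when $u\le P^5$, where
\[
g(u)=\tfrac14u^{-3/2}\,\#\{n:|n|=u\}.
\]
The function $g$ is multiplicative. We have $g(p^\nu)=(2\nu+1)p^{-3\nu/2}$ if
$p\equiv1\pmod4$, and $g(p^\nu)=p^{-3\nu/2}$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Only the $\Omega_+$ bound remains. Following Montgomery \cite{Mont}, let $Q$ be the
product of the primes $p\equiv3\pmod4$ in $(y,2y]$, and put
\[
I_\pm=\frac2X\int_0^\infty f(R)\Fej_K\Big(\frac RQ\mp\frac14\Big)
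e^{-\pi R^2/X^2}\dd R .
\]
The weight multiplying $f$ is nonnegative and has total mass $1+o(1)$. Let $I_0$ be the
same integral with $\Fej_K$ replaced by $1$.

We apply \eqref{eq:window} and Lemma~\ref{lem:trunc}, and remove the factors $1-k/K$ by
\eqref{eq:mass1}. This gives
\begin{equation}\label{eq:Ipm}
I_\pm=I_0+\frac4\pi\sum_{u\ge1}g(u)\sum_{dk=uQ}\frac{\mu(d)}{\sqrt d}
\cos\Big(\pm\frac{\pi k}2-\frac{3\pi}4\Big)+O(1).
\end{equation}
Here we have completed the sum over $u$, using $\sum_{u>P^5}g(u)\tau(uQ)\ll1$.

Let $\chi$ be the nonprincipal character modulo $4$. Then
\[
\sqrt2\cos\Big(\pm\frac{\pi k}2-\frac{3\pi}4\Big)
=\pm\chi(k)+\mathbf 1_{2\mid k}-2\cdot\mathbf 1_{4\mid k}.
\]
For $q=2$ or $4$, the sum of $\mu(d)d^{-1/2}$ over $dk=uQ$ with $q\mid k$ is either $0$ or
$\prod_{p\mid uQ/q}(1-r_p)$. It lies in $[0,1]$, so the two indicator functions contribute
$O(1)$ to \eqref{eq:Ipm}.

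The character contributes a nonzero constant times
\[
\pm\sum_{u\ge1}g(u)\prod_{p^\nu\|uQ}\chi(p)^{\nu-1}\big(\chi(p)-r_p\big),
\]
which is an Euler product. Its factor at $p\mid Q$ is $-(1+r_p)/(1+r_p^3)$. The factors at
$2$ and $3$ are $3/4$ and $(1-r_3^4)/(1+r_3^3)$. At any other prime, the factor differs from
$1$ by at most
\[
(1+r_p)\sum_{\nu\ge1}(2\nu+1)p^{-3\nu/2}\le6p^{-3/2}<1 .
\]
Consequently, for some $c_1>0$ and all large $y$,
\begin{equation}\label{eq:gain}
\max(I_+,I_-)-I_0\gg\prod_{p\mid Q}(1+p^{-1/2})\ge\exp(c_1\cL(X^2)).
\end{equation}

Suppose that $f(R)\le\exp(c\cL(R))$ for all large $R$, where $c=c_1/4$. The range $R>X^2$
contributes $O(1)$ to our integrals. So $I_\pm\le O(\exp(c\cL(X^2)))$, while
Lemma~\ref{lem:Landau} gives $I_0\ll\exp(3c\cL(X^2))\log X$. This contradicts
\eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pyth}]
Write the number of triangles as $\mathcal T(x)=x/2\pi+\Delta(x)$, and let $x\ge2$. There
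are $8\mathcal T(x)+4$ primitive points with $n_1^2+n_2^2\le x$ whose coordinates have
opposite parity. The map $(n_1,n_2)\mapsto(n_1+n_2,n_1-n_2)$ doubles $n_1^2+n_2^2$. It sends
the primitive points of opposite parity bijectively to the primitive points with both
coordinates odd. Hence
\[
V(\sqrt x)=8\mathcal T(x)+8\mathcal T(x/2)+8,
\]
and so $E(\sqrt x)=8\Delta(x)+8\Delta(x/2)+8$. The corollary now follows from
Theorem~\ref{thm:disc}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMNR}
I. B\'ar\'any, G. Martin, E. Naslund and S. Robins.
Primitive points in rational polygons. arXiv:1509.02201.

\bibitem{CP}
F. Chamizo and C. Pastor.
Lattice points in elliptic paraboloids. arXiv:1611.04498.

\bibitem{vdC}
J.G. van der Corput.
\"Uber Gitterpunkte in der Ebene.
\emph{Math. Ann.} 81 (1920), 1--20.

\bibitem{Hardy}
G.H. Hardy.
On Dirichlet's divisor problem.
\emph{Proc. London Math. Soc.} (2) 15 (1916), 1--25.

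\bibitem{Herz}
C.S. Herz.
Fourier transforms related to convex sets.
\emph{Ann. of Math.} (2) 75 (1962), 81--92.

\bibitem{Hlawka}
E. Hlawka.
\"Uber Integrale auf konvexen K\"orpern. I.
\emph{Monatsh. Math.} 54 (1950), 1--36.

\bibitem{Huxley}
M.N. Huxley.
\emph{Area, lattice points, and exponential sums}.
Oxford University Press, 1996.

\bibitem{HN}
M.N. Huxley and W.G. Nowak.
Primitive lattice points in convex planar domains.
\emph{Acta Arith.} 76 (1996), 271--283.

\bibitem{Jarnik}
V. Jarn\'ik.
\"Uber die Gitterpunkte auf konvexen Kurven.
\emph{Math. Z.} 24 (1926), 500--518.

\bibitem{Lamzouri}
Y. Lamzouri.
Sharp omega results for the divisor and circle problems. arXiv:2605.21476.

\bibitem{Mont}
H.L. Montgomery.
Fluctuations in the mean of Euler's phi function.
\emph{Proc. Indian Acad. Sci. Math. Sci.} 97 (1987), 239--245.

\bibitem{MV}
H.L. Montgomery and R.C. Vaughan.
\emph{Multiplicative number theory I. Classical theory}.
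Cambridge University Press, 2007.

\bibitem{Moroz}
B.Z. Moroz.
On the number of primitive lattice points in plane domains.
\emph{Monatsh. Math.} 99 (1985), 37--42.

\bibitem{Nowak85}
W.G. Nowak.
An $\Omega$-estimate for the lattice rest of a convex planar domain.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 100 (1985), 295--299.

\bibitem{Nowak05}
W.G. Nowak.
Primitive lattice points inside an ellipse.
\emph{Czechoslovak Math. J.} 55 (2005), 519--530.

\bibitem{Ransford}
T. Ransford.
\emph{Potential theory in the complex plane}.
Cambridge University Press, 1995.

\bibitem{Sound}
K. Soundararajan.
Omega results for the divisor and circle problems.
\emph{Int. Math. Res. Not.} (2003), no. 36, 1987--1998.

\bibitem{Wu}
J. Wu.
On the primitive circle problem.
\emph{Monatsh. Math.} 135 (2002), 69--81.

\bibitem{Zhai}
W. Zhai.
On primitive lattice points in planar domains.
\emph{Acta Arith.} 109 (2003), 1--26.

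\end{thebibliography}
\end{document}
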